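\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C P^1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Unstable Leaves and Geodesics\\ in the Space of K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cH$ be the space of K\"ahler potentials of a connected compact K\"ahler manifold $X$, with Mabuchi's metric. Darvas proved that for $X\neq\CP$ the pairs of potentials not joined by a smooth geodesic form a set with nonempty interior. We prove that this interior is dense. Moreover, the endpoints of the smooth geodesics issuing from any fixed potential form a nowhere dense subset of $\cH$. The sphere is a true exception: there, the set of pairs joined by a smooth geodesic and its complement both have interior points near every point of the diagonal. This settles a question of Darvas, and answers a question of Chen, Feldman and Hu in the negative on every compact K\"ahler manifold.
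\end{abstract}

\section{Introduction}

Let $(X,\omega_0)$ be a connected compact K\"ahler manifold of dimension $n\geq1$. We give the set of K\"ahler potentials
\[
\cH=\{v\in C^\infty(X):\ \omega_v:=\omega_0+i\partial\bar\partial v>0\}
\]
the $C^\infty$ topology. In Mabuchi's Riemannian metric \cite{m}, a vector $f\in T_v\cH=C^\infty(X)$ has squared length $\int_Xf^2\omega_v^n$. If $\rho$ is a local potential of $\omega_0$ and $U=\rho+u$, the geodesic equation for a curve $t\mapsto u_t$ reads
\begin{equation}\label{geo}
\ddot U=\sum_{j,k}U^{j\bar k}\,\dot U_{z_j}\dot U_{\bar z_k},
\end{equation}
where $(U^{j\bar k})$ is the inverse of the Levi matrix $(U_{z_j\bar z_k})$. By a \emph{$C^k$ geodesic} we mean a solution $u\in C^k([0,1]\times X)$ with $u_0,u_1\in\cH$ and $\omega_{u_t}>0$ for all $t$. For $k=\infty$ we speak of a \emph{smooth geodesic}. Degenerate solutions are not considered in this paper.

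Write $S=\{s=r+it:0<t<1\}$, regard $u$ as a function on $\overline S\times X$ independent of $r$, and let $\omega$ be the pullback of $\omega_0$ to this product. Semmes \cite{s} showed that \eqref{geo} is then the Monge--Amp\`ere equation $(\omega+i\partial\bar\partial u)^{n+1}=0$.

Donaldson \cite{d1} asked whether any two potentials are joined by a smooth geodesic. There is always a weak solution of class $C^{1,1}$, by Chen \cite{c} and Chu--Tosatti--Weinkove \cite{ctw}. Lempert--Vivas \cite{lv} and Darvas--Lempert \cite{dl} found counterexamples to higher regularity on manifolds with suitable involutions, and Xiao--Yao \cite{xy} recently showed that the weak solution can degenerate. Darvas \cite{da} proved that on every $X$ some pair is not joined by a smooth geodesic, and that for $X\neq\CP$ such pairs form a set with nonempty interior. He asked whether the latter is true for $\CP$.

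In the positive direction, Chen--Feldman--Hu \cite[Theorem 1.8]{cfh} proved the following. If $k>4$ and $0<J<\min\{1,k-4\}/4$, then each potential has a $C^k$ neighborhood any two points of which are joined by a $C^{k-J}$ geodesic. They asked \cite[Conjecture/Question 1.1]{cfh} whether each potential is joined by a smooth geodesic to a generic potential in some neighborhood of it. Hu \cite{hu} showed that genericity cannot be dropped: on a flat torus there is a sequence of potentials tending to $0$, none of which is joined to $0$ by a smooth geodesic.

We prove that smooth geodesics are the exception. Let $\cG\subset\cH\times\cH$ be the set of pairs joined by a smooth geodesic, and let $\cG(u_0)=\{u_1:(u_0,u_1)\in\cG\}$.

\begin{theorem}\label{main}
\textup{(i)} If $X\neq\CP$, then $\cG$ is nowhere dense in $\cH\times\cH$, and $\cG(u_0)$ is nowhere dense in $\cH$ for every $u_0\in\cH$.

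\textup{(ii)} If $X=\CP$ and $u_0\in\cH$, then every neighborhood of $u_0$ contains potentials $u_1$ and $u_1'$ such that $(u_0,u_1)$ is an interior point of $\cG$ and $(u_0,u_1')$ is an interior point of the complement of $\cG$.
\end{theorem}

Thus the open set of \cite{da} can be taken dense exactly when $X\neq\CP$, and it is nonempty for $\CP$ too. The question of \cite{cfh} has a negative answer for every manifold and every base point. By the theorem of \cite{cfh} quoted above, part (i) becomes false if smoothness is replaced by any finite order of differentiability.

Smoothness is decided by the Hamiltonian flow of the initial velocity $\dot u_0$, normalized as in \eqref{field} below. On Riemann surfaces this takes a Morse theoretic form.

\begin{theorem}\label{surf}
Let $n=1$, and let $u$ be a $C^3$ geodesic such that $u_1-u_0$ is a Morse function.

\textup{(i)} If $\dot u_0$ has no saddle point, then $X=\CP$ and $u$ is smooth.

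\textup{(ii)} Suppose that $u$ is smooth and that $\dot u_0$ has a saddle point at which its Hamiltonian vector field has eigenvalues $\pm\lambda$ with $\pi/\lambda\notin\Z$. Then there is $v\in C^\infty(X)$ such that $(u_0,u_1+\varepsilon v)\notin\overline{\cG}$ for all small $\varepsilon>0$.
\end{theorem}

The obstructions in \cite{lv,dl,da,hu} are conditions on finitely many derivatives of the endpoints at a critical point. Ours is an integral along a leaf of the Monge--Amp\`ere foliation that emanates from an unstable fixed point or periodic orbit. Testing plurisubharmonicity on well chosen holomorphic strips is an idea from \cite[Lemma 3.2]{dl}. The role of the number $\pi/\lambda$ and of the weight $\sin\pi t$ was found by Hu \cite{hu}, whose examples use the resonant case that we avoid. When $n\geq2$ all fixed points may be elliptic, so we create an unstable periodic orbit near the minimum of $u_1-u_0$. For this we use the classical mechanism of resonances near an elliptic point (compare \cite{z}).

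\section{The Monge--Amp\`ere foliation}

We begin with standard facts, for which see \cite{bk,s,d2,rz}. A \emph{chart} will be a domain $Y\subset\C^n$ that is a holomorphic covering of an open subset of $X$, and on which $\omega_0$ has a smooth potential $\rho$. Objects on $X$ are lifted to $Y$ without change of notation.

Let $u$ be a $C^3$ geodesic. The form $\omega+i\partial\bar\partial u$ is semipositive, and its kernel is spanned by $\partial/\partial s+\sum V_t^j\,\partial/\partial z_j$, where
\begin{equation}\label{field}
\dot U_{\bar z_k}=-2i\sum_jV_t^j\,U_{z_j\bar z_k}.
\end{equation}
As a real vector field, $V_t$ is the Hamiltonian field of $\dot u_t$ for a fixed multiple of $\omega_{u_t}$. We put $H=\dot u_{1/2}$ and $V=V_{1/2}$, and write $\phi_r$ for the flow of $V$. The kernel is integrable, and its leaves are the graphs of maps $\gamma_x:\overline S\to X$, holomorphic in $S$, with
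\[
\gamma_x(i/2)=x,\qquad \partial_s\gamma_x=V_t(\gamma_x),\qquad \gamma_x(s+r)=\gamma_{\phi_r(x)}(s)\quad(r\in\R).
\]
They are $C^1$ in $(s,x)$, and smooth if $u$ is. Each map $x\mapsto\gamma_x(s)$ is a diffeomorphism. Along a leaf, $U$ is harmonic, $U_z$ is holomorphic and $\dot u$ is constant. In particular the functions $\dot u_t$, together with their flows, are all conjugate. The leaf $\gamma_x$ is constant exactly when $dH(x)=0$.

For a leaf lying in a chart, define its \emph{lift} and its \emph{frame} by
\[
\zeta_x(s)=\big(\gamma_x(s),U_z(s,\gamma_x(s))\big)\in\C^{2n},\qquad \Phi_x(s)=\partial\zeta_x(s)/\partial x .
\]
Here $x\in\C^n=\R^{2n}$, so $\Phi_x(s)$ is a complex $2n\times2n$ matrix, holomorphic in $s$. The space $\Phi_x(s)\R^{2n}$ is tangent to the graph of $U_z(s,\cdot)$, which is totally real. Hence $\Phi_x(s)$ is invertible. Also,
\begin{equation}\label{cocycle}
\Phi_x(s+r)=\Phi_{\phi_r(x)}(s)\,d\phi_r(x),\qquad \partial_s\zeta_x=\Phi_xV(x).
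\end{equation}
If $V(x)=0$ and $A=dV(x)$, this gives $\Phi_x(s)=\Phi_x(0)e^{sA}$.

For $s\in\partial S$ put $B(s,z,w)=w-U_z(s,z)$. This map depends only on the endpoints of $u$, and it vanishes on lifted leaves. Its differential in $(z,w)$ is a real linear map $dB(s,z):\C^{2n}\to\C^n$, whose kernel along $\gamma_x$ is $\Phi_x\R^{2n}$. For $\xi=(\xi^z,\xi^w)$ the vector $\xi-(0,dB\,\xi)$ is in this kernel. Therefore
\begin{equation}\label{im}
\Im(\Phi_x^{-1}\xi)=\Im\big(\Phi_x^{-1}(0,dB\,\xi)\big)\quad\text{on }\partial S.
\end{equation}
All these formulas also hold along the leaves of a \emph{local geodesic}. By this we mean a smooth solution $U$ of \eqref{geo} on the product of $[0,1]$ and an open subset of $\C^n$, with positive Levi matrix.

Let $\|\cdot\|_q$ be the $L^q$ norm for the harmonic measure of $S$ at $i/2$, which is $dr/(2\cosh\pi r)$ on each boundary line. Let $\cA^q$ be the corresponding Hardy space. It contains the holomorphic functions that are $O(e^{\kappa|r|})$ with $\kappa q<\pi$. If $f,f'\in\cA^2$ and $Q\subset\overline S$ is compact, then
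\begin{equation}\label{holder}
\|f\|_{C^{1/2}(Q)}\leq C_Q(\|f\|_2+\|f'\|_2).
\end{equation}
Indeed, the Poisson formula gives $|f'(s)|\leq C\|f'\|_2\operatorname{dist}(s,\partial S)^{-1/2}$ near $Q$.

\begin{lemma}\label{riesz}
Let $1<q<\infty$ and $\eta=\Phi_x^{-1}\xi\in\cA^q$. Then
\[
\|\eta\|_q\leq C\Big(|\xi^z(i/2)|+\big\|\,|\Phi_x^{-1}|\,|dB\,\xi|\,\big\|_q\Big),
\]
where $C$ depends only on $n$, $q$ and a bound for $|\Phi_x(i/2)|$.
\end{lemma}

\begin{proof}
M.~Riesz's theorem on conjugate functions gives $\|\eta-\Re\eta(i/2)\|_q\leq C\|\Im\eta\|_q$. The $z$-component of $\Phi_x(i/2)$ is the identity on $\R^{2n}$, so $|\Re\eta(i/2)|\leq|\xi^z(i/2)|+C\|\Im\eta\|_q$. Now apply \eqref{im}.
\end{proof}

\begin{lemma}\label{harnack}
Let $u$ be a $C^3$ geodesic, $m=\min(u_1-u_0)$ and $\psi=u_1-u_0-m$. Then
\[
C^{-1}\psi\leq\dot u_t-m\leq C\psi\qquad(0\leq t\leq1),
\]
where $C$ is locally bounded as $(u_0,u_1)$ varies in the $C^2$ topology.
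\end{lemma}

\begin{proof}
Since $\psi\geq0$, there is a locally uniform $C_0>0$ with $|\partial\psi|^2\leq C_0\psi$ for both metrics $\omega_{u_0}$ and $\omega_{u_1}$. The same then holds for their convex combinations. The function $g(t)=-C_0^{-1}\log(1-(1-e^{-C_0})t)$ satisfies $g(0)=0$, $g(1)=1$ and $g''=C_0g'^2$. Hence $\underline u=u_0+tm+g(t)\psi$ is $\omega$-plurisubharmonic. On each leaf of $u$, the function $\underline u-u$ is bounded and subharmonic, with zero boundary values. So $\underline u\leq u$. Comparing derivatives at $t=0$ and $t=1$, and using $\ddot u\geq0$, we get $g'(0)\psi\leq\dot u_t-m\leq g'(1)\psi$.
\end{proof}

The same use of the maximum principle shows that two $C^3$ geodesics satisfy
\begin{equation}\label{comp}
\sup|u-u'|\leq\max\{\sup|u_0-u_0'|,\ \sup|u_1-u_1'|\}.
\end{equation}

\section{Unstable leaves}

Let $u$ be a smooth geodesic, and suppose that $\phi_T(x)=x$ for some $T>0$. We allow $V(x)=0$. We call $(x,T)$ a \emph{nonresonant saddle} if $M=d\phi_T(x)$ has the following properties.
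\begin{itemize}
\item It has a simple eigenvalue $\mu=e^{\lambda T}$, larger than the moduli of all its other eigenvalues.
\item We have $0<\lambda<\pi/2$ and $\pi/\lambda\notin\Z$.
\item Its positive eigenvalues belong to $\{\mu,1,\mu^{-1}\}$.
\end{itemize}
A simple dominant eigenvalue $\mu>1$ has a smooth strong unstable curve \cite{hps}, on which $\phi_T$ can be smoothly linearized \cite{st}. This gives a smooth $c:\R\to X$ with
\[
c(0)=x,\qquad c'(0)\neq0,\qquad\phi_T(c(\sigma))=c(\mu\sigma).
\]
We are free to rescale $\sigma$. We call $\gamma=\gamma_{c(1)}$ an \emph{unstable leaf}. The point $c(1)$ is not fixed by $\phi_T$, so it is not on the orbit of $x$. Thus $\gamma(i)$ lies outside the compact set $\gamma_x(\R+i)$, and functions $v$ as in the next statement always exist.

\begin{proposition}\label{obst}
Let $(x,T)$ be a nonresonant saddle of $u$. Assume that the leaves $\gamma_{c(\sigma)}$, $0\leq\sigma\leq1$, lie in a compact subset of a chart $Y$ in which $\gamma_x$ is $T$-periodic. Let $v\in C^\infty(X)$ vanish near $\gamma_x(\R+i)$, with $v\leq0$ and $v(\gamma(i))<0$. Then there is no sequence of smooth geodesics $u^j$ such that $(u_0^j,u_1^j)\to(u_0,u_1+v)$ in $C^\infty$ and the following holds.
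\begin{itemize}
\item[\textup{(P)}] There are $x_j\in Y$ and $T_j\to T$ with $\phi^j_{T_j}(x_j)=x_j$, such that $\zeta^j_{x_j}\to\zeta_x$ in $C^{1/2}_{\rm loc}(\overline S)$ and the characteristic polynomial of $d\phi^j_{T_j}(x_j)$ tends to that of $M$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose there is such a sequence. For large $j$, the matrix $d\phi^j_{T_j}(x_j)$ has a simple dominant real eigenvalue $\mu_j\to\mu$, and hence a curve $c_j$ as above. Let $N$ be the integer part of $\pi/\lambda$, and fix $\kappa_\pm$ with
\[
N\lambda<\kappa_-<\pi<\kappa_+<(N+1)\lambda<5.
\]
Consider the Taylor expansions at $\sigma=0$
\[
\zeta_{c(\sigma)}(s)\sim\sum_k\sigma^k\xi_k(s),\qquad U(s,\gamma_{c(\sigma)}(s))\sim\sum_k\sigma^kh_k(s).
\]
The $\xi_k$ are holomorphic and the $h_k$ are harmonic. Both are smooth on $\overline S$, and both are multiplied by $\mu^k$ when $s$ is replaced by $s+T$. Define $\xi_k^j$ and $h_k^j$ in the same way for $u^j$.

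\medskip\noindent\emph{Step 1. After passing to a subsequence and rescaling the $c_j$, we have $\xi_k^j\to\xi_k$ locally uniformly on $\overline S$ for $0\leq k\leq N$.}

For $k=0$ this is part of (P). For $k\geq1$, expanding the boundary condition in $\sigma$ gives
\[
dB^j(s,\gamma^j_{x_j}(s))\,\xi_k^j(s)=F_k^j(s)\qquad(s\in\partial S).
\]
Here $F_1^j=0$, and $F_k^j$ is a universal polynomial in $\xi^j_1,\dots,\xi^j_{k-1}$, their conjugates, and the derivatives of $U_0^j,U_1^j$ along $\gamma^j_{x_j}$. Since $v$ vanishes near $\gamma_x(\R+i)$, these derivatives converge in $C^{1/2}_{\rm loc}(\partial S)$ to those of $U_0,U_1$ along $\gamma_x$.

Let $Q$ and $Q'$ be the parts of $\overline S$ where $0\leq r\leq T+1$ and $-1\leq r\leq T+2$. Privalov's estimate for a holomorphic function $\eta$ is
\[
\|\eta\|_{C^{1/2}(Q)}\leq C\big(\|\Im\eta\|_{C^{1/2}(Q'\cap\partial S)}+\|\eta\|_{C^0(Q')}\big).
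\]
We apply it to $\eta=\Phi_x^{-1}\xi_k^j$. By \eqref{im}, the first term on the right is at most $C\|F_k^j\|_{C^{1/2}(Q'\cap\partial S)}+o(1)\|\xi^j_k\|_{C^{1/2}(Q')}$. Since $\xi_k^j(s+T_j)=\mu_j^k\xi_k^j(s)$, norms of $\xi_k^j$ over $Q'$ are controlled by those over $Q$. So for large $j$,
\begin{equation}\label{schauder}
\|\xi_k^j\|_{C^{1/2}(Q)}\leq C\big(\|F_k^j\|_{C^{1/2}(Q'\cap\partial S)}+\|\xi_k^j\|_{C^0(Q)}\big).
\end{equation}

Next we solve the homogeneous limit problem. Let $\xi$ be holomorphic in $S$ and continuous on $\overline S$, with $dB(s,\gamma_x(s))\xi(s)=0$ on $\partial S$ and $\xi(s+T)=\mu^k\xi(s)$, where $1\leq k\leq N$. Then $\eta=\Phi_x^{-1}\xi$ is real on $\partial S$. By reflection it extends to an entire function of period $2i$, so $\eta=\sum_{m\in\Z}\eta_me^{m\pi s}$. Since $\Phi_x(s+T)=\Phi_x(s)M$, we obtain
\[
M\eta_m=e^{(k\lambda-m\pi)T}\eta_m.
\]
If $\eta_m\neq0$, then $m\pi$ is one of $(k-1)\lambda$, $k\lambda$, $(k+1)\lambda$. These numbers lie in $[0,2\pi)$ and differ from $\pi$, so $m=0$ and $k=1$. Thus $\xi=0$ if $k\geq2$, and $\xi\in\R\xi_1$ if $k=1$.

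Rescale $c_j$ so that $\xi_1^j$ and $\xi_1$ have the same norm in $C^0(Q)$. By \eqref{schauder}, the $\xi_1^j$ are bounded in $C^{1/2}_{\rm loc}$, and a subsequence converges locally uniformly to $\pm\xi_1$. Changing the sign of $\sigma$ if necessary, we may assume that the limit is $\xi_1$.

Now let $2\leq k\leq N$, and assume the same boundedness and convergence for smaller indices. Then $F_k^j$ is bounded in $C^{1/2}_{\rm loc}$ and converges locally uniformly to the corresponding term for $u$. If $\|\xi_k^j\|_{C^0(Q)}$ were unbounded, dividing by it and using \eqref{schauder} would produce a nonzero solution of the homogeneous problem. So $\xi_k^j$ is bounded in $C^{1/2}_{\rm loc}$. Any subsequential limit differs from $\xi_k$ by a homogeneous solution, and hence equals $\xi_k$.

\medskip\noindent\emph{Step 2. Test strips.} Let $z_k$ and $z_k^j$ be the $z$-components of $\xi_k$ and $\xi_k^j$. Since $\gamma(s-mT)=\gamma_{c(\mu^{-m})}(s)$, Taylor's formula gives
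\[
\gamma=\sum_{k=0}^Nz_k+O(e^{\kappa_+r})\qquad(r\leq0).
\]
Put $\chi(s)=1-(1-\exp(-e^s))^5$. On $\overline S$ we have $\chi=1+O(e^{5r})$ for $r\leq0$, and $\chi=O(\exp(-e^r/2))$ for $r\geq0$. Define holomorphic maps
\[
\beta_j=\gamma+\chi\sum_{k=0}^N(z_k^j-z_k).
\]
By Step 1, $\beta_j\to\gamma$ uniformly on every set $\{r\geq r_0\}$, and
\[
\beta_j=\sum_{k=0}^Nz_k^j+O(e^{\kappa_+r})\qquad(r\leq0),
\]
uniformly in $j$. So for large $j$ the maps $\beta_j$ take values in a fixed compact subset of $Y$. As $U^j$ is plurisubharmonic, the function
\[
g_j(s)=U^j(s,\beta_j(s))-\sum_{k=0}^Nh_k^j(s)
\]
is subharmonic. We claim that
\begin{equation}\label{growth}
g_j=O(e^{\kappa_-r})\quad(r\geq0),\qquad g_j=O(e^{\kappa_+r})\quad(r\leq0),
\end{equation}
and that on $\partial S$ these bounds are uniform in $j$.

The first bound follows from $h_k^j(s+T_j)=\mu_j^kh_k^j(s)$. For the second, note that $h_0^j(s),\dots,h_N^j(s)$ are also the first Taylor coefficients of
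\[
\sigma\mapsto U^j\Big(s,\sum_{k\leq N}\sigma^kz_k^j(s)\Big).
\]
Taylor's formula with $s\in Q$ and $\sigma=\mu_j^{-m}$ then gives $g_j(s-mT_j)=O(e^{-\kappa_+mT_j})$. On $\partial S$ this description of $h_k^j$ involves only $U_0^j$, $U_1^j$ and the $z_k^j$. This proves the uniformity, and also shows that $h_k^j\to h_k$ on $\partial S$.

\medskip\noindent\emph{Step 3. Green's formula.} Let $g$ be smooth on $\overline S$ and subharmonic, and suppose that it satisfies \eqref{growth}. Put $f(r)=\int_0^1g(r+it)\sin\pi t\,dt$. Integration by parts gives
\[
f''(r)-\pi^2f(r)+\pi\big(g(r)+g(r+i)\big)=\int_0^1(g_{rr}+g_{tt})\sin\pi t\,dt\geq0.
\]
Multiply by $e^{-\pi r}$ and by a cutoff that equals $1$ on $[-R,R]$ and vanishes outside $[-R-1,R+1]$. Integrate in $r$, moving both derivatives off $f$. By \eqref{growth}, the terms containing $f$ tend to $0$ as $R\to\infty$. Therefore
\begin{equation}\label{green}
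\int_\R e^{-\pi r}\big(g(r)+g(r+i)\big)\,dr\geq0,
\end{equation}
with equality if $g$ is harmonic.

The function $g=U(s,\gamma(s))-\sum_{k\leq N}h_k$ is harmonic and satisfies \eqref{growth}, by the argument of Step 2. We have $g_j\to g$ on $\R$, and $g_j\to g+v\circ\gamma$ on $\R+i$. Applying \eqref{green} to $g_j$ and using dominated convergence, we find
\[
\int_\R e^{-\pi r}v(\gamma(r+i))\,dr\geq0.
\]
This contradicts the choice of $v$.
\end{proof}

\section{Proof of Theorem \ref{surf}}

In this section $n=1$ and $\psi=u_1-u_0$. At a critical point of $\psi$ put
\[
\Delta=\frac{|\psi_{zz}|^2-\psi_{z\bar z}^2}{4\,(U_0)_{z\bar z}(U_1)_{z\bar z}} .
\]
This number is positive at nondegenerate saddles and negative at nondegenerate extrema. The next lemma combines the case $n=1$ of \cite[Theorem 1.1]{da} with a computation found in other forms in \cite{lv} and \cite[Appendix A]{hu}.

\begin{lemma}\label{jet}
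Let $u$ be a $C^3$ geodesic and $x$ a critical point of $H$. Let $\pm\lambda$ be the eigenvalues of $A=dV(x)$, which are real or imaginary. Then $d\psi(x)=0$ and $\sin^2\lambda=\Delta(x)$. If $\lambda$ is real, then $|\lambda|<\pi/2$.
\end{lemma}

\begin{proof}
The lift $\zeta_x$ is holomorphic and independent of $r$, hence constant. So $d\psi(x)=0$.

For $l=0,1$ put $p_l=(U_l)_{z\bar z}(x)$ and $q_l=(U_l)_{zz}(x)$. The antilinear involution of $\C^2$ fixing the plane $\Phi_x(il)\R^2=\{w=p_l\bar z+q_lz\}$ is
\[
\iota_l(z,w)=(z',\,p_l\bar z+q_lz'),\qquad z'=\overline{(w-q_lz)}/p_l .
\]
Since $\Phi_x(i)=\Phi_x(0)e^{iA}$, the map $\iota_1\iota_0$ is conjugate to $e^{2iA}$. Taking traces gives
\[
2\cos2\lambda=(p_0^2+p_1^2-|q_1-q_0|^2)/(p_0p_1),
\]
which is the stated formula.

If $\lambda$ is real and nonzero, the $z$-component of $\Phi_x(s)$ maps two real eigenvectors of $A$ to $b_+e^{\lambda s}$ and $b_-e^{-\lambda s}$, with constants $b_\pm$. These two numbers are independent over $\R$ for every $s\in\overline S$. So $\Im(b_+\bar b_-e^{2i\lambda t})\neq0$ for $0\leq t\leq1$, which forces $2|\lambda|<\pi$.
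\end{proof}

In particular, if $\psi$ is Morse then so is $H$, and a critical point of $H$ is a saddle of $H$ exactly when it is a saddle of $\psi$.

\begin{proof}[Proof of Theorem \ref{surf}(i)]
Counting critical points, we see that $X=\CP$ and that $H$ has just two of them, a minimum $x_-$ and a maximum $x_+$. At these points $dV$ has imaginary eigenvalues. All other orbits are periodic. Their monodromy preserves area and fixes $V$, so it is unipotent.

Hence, given $\epsilon>0$, each $x$ has a time $r_x\geq1$ such that $|d\phi_{r_x}|<e^{\epsilon r_x}$ near $x$. Cover $X$ by finitely many such neighborhoods and concatenate, and do the same for negative times. This gives $|d\phi_r|\leq C_\epsilon e^{\epsilon|r|}$ on $X$.

We work in the chart $Y=X\setminus\{x_+\}=\C$; the chart $X\setminus\{x_-\}$ is treated in the same way. Let $x$ range over a closed disc in $Y$. Since $\dot u$ is constant along leaves, the $\gamma_x$ stay in a compact subset of $Y$. By \eqref{cocycle}, $|\Phi_x^{\pm1}|\leq C_\epsilon e^{\epsilon|r|}$ for every $\epsilon>0$. Put
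\[
\mathcal E=\bigcap_{q<\infty}\cA^q,\qquad L_x\xi=\big(\xi^z(i/2),\,dB(\cdot,\gamma_x)\xi\big).
\]
Lemma \ref{riesz} and H\"older's inequality give, uniformly in $x$,
\begin{equation}\label{loss}
\|\xi\|_q\leq C_q\|L_x\xi\|_{4q}\qquad(\xi\in\mathcal E,\ 1<q<\infty).
\end{equation}

We now bootstrap with loss of integrability, as in the regularity theory of center manifolds. Say that a family depending on $x$ is of class $C^k$ if it is a $C^k$ map into $L^q$ for every $q<\infty$. By H\"older's inequality, products of $C^k$ families are $C^k$, and so are smooth functions of uniformly bounded $C^k$ families. By dominated convergence, $\zeta_x$ is of class $C^1$.

We claim that if $L_x\xi_x=f_x$ with $\xi_x\in\mathcal E$, and if $f_x$ and the coefficients of $L_x$ are of class $C^k$, then so is $\xi_x$. Indeed, $\xi_x$ is bounded in each $\cA^q$ by \eqref{loss}, and
\[
L_x(\xi_y-\xi_x)=f_y-f_x-(L_y-L_x)\xi_y .
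\]
With \eqref{loss}, this proves the claim for $k=0$. For $k\geq1$ it shows that the difference quotients of $\xi_x$ converge in $\mathcal E$. The partial derivatives then satisfy $L_x\partial\xi_x=\partial f_x-(\partial L_x)\xi_x$, and the claim follows by induction on $k$.

The columns of $\Phi_x$ satisfy $L_x\Phi_xe=(e,0)$, and $B$ is smooth. So if $\zeta_x$ is of class $C^k$, then it is of class $C^{k+1}$. Thus $x\mapsto\zeta_x\in\cA^2$ is smooth, and so is $V(x)=\partial_s\gamma_x(i/2)$. By \eqref{cocycle}, all derivatives of $\zeta$ in $s$ and $x$ are continuous families in $\cA^2$. By \eqref{holder}, $\zeta$ is smooth up to $\partial S$.

The $C^1$ diffeomorphism $(t,x)\mapsto(t,\gamma_x(it))$ is therefore a smooth diffeomorphism, and $U_z$ is smooth in $(t,z)$. Then $\ddot u$ is smooth by \eqref{geo}. Since $u_0$ and $u_1$ are smooth, so is $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}(ii)]
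Let $x$ be the given saddle. We first show that for every smooth geodesic $u'$ with endpoints in a small neighborhood $\cN$ of $(u_0,u_1)$, the critical point of $\psi'=u_1'-u_0'$ near $x$ is a saddle of $H'$.

Let the endpoints of $u'$ tend to those of $u$. By \eqref{comp} and convexity in $t$, both $u'\to u$ and $H'\to H$ uniformly. At a critical point of $H'$ the function $u'$ is affine in $t$. So $u$ is affine in $t$ at any limit of such points, and by \eqref{geo} this limit is a critical point of $H$.

By Lemma \ref{jet}, $H'$ is Morse and has at most one critical point near each critical point of $H$. Saddles correspond to saddles and extrema to extrema, and $H'$ has no other critical points. By uniform convergence, every local extremum of $H$ does have a local extremum of $H'$ nearby. The Euler characteristic now shows that $H'$ and $H$ have equally many saddles. This proves the assertion.

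By Lemma \ref{jet}, $(x,1)$ is a nonresonant saddle. The orbit of $c(1)$ is a separatrix of the Morse function $H$. So, as $r\to\pm\infty$, the unstable leaf $\gamma$ converges uniformly in $t$ to critical points on the level $H=H(x)$. Let $x_+$ be a maximum point of $H$, and let $Y\subset\C$ be the universal cover of $X\setminus\{x_+\}$. Then $Y$ is a chart as required in Proposition \ref{obst}. Choose $v$ as in that proposition, and $\varepsilon>0$ so small that $(u_0,u_1+\varepsilon v)\in\cN$.

Suppose that the endpoints of smooth geodesics $u^j$ tend to this pair. Since $v$ vanishes near $x$, the saddles $x_j$ found above tend to $x$. Their lifted leaves are constants converging to $\zeta_x$, and $\lambda_j\to\lambda$ by Lemma \ref{jet}. So (P) holds with $T_j=1$, contradicting Proposition \ref{obst}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\cP$ be either $\cH\times\cH$ or a slice $\{u_0\}\times\cH$.

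\subsection*{The case $n=1$}

Consider the pairs for which $u_1-u_0$ is Morse and $\Delta\notin\{\sin^2(\pi/k):k=2,3,\dots\}$ at every critical point. They form an open dense subset of $\cP$, since the excluded values accumulate only at $0$. If $\cG\cap\cP$ is dense in a nonempty open set $\cO\subset\cP$, then $\cO\cap\cG$ contains such a pair. By Lemma \ref{jet} and Theorem \ref{surf}(ii), the corresponding function $H$ has no saddle. This is impossible in positive genus, which proves (i) for $n=1$.

Let $X=\CP$ and $u_0\in\cH$. Take a smooth $f\geq0$ that vanishes at exactly two points, and a small $\varepsilon>0$. Consider a smooth geodesic with endpoints close enough to $(u_0,u_0+\varepsilon f)$. By Lemma \ref{harnack}, its function $H$ has a local minimum near each zero of $f$. If $H$ is Morse, it therefore has a saddle. By the previous paragraph, $\cG$ is nowhere dense near this pair, both in $\cH\times\cH$ and in the slice. The last step of that argument, Theorem \ref{surf}(ii), excludes pairs from the full closure $\overline\cG$. The same is needed in the slice, and we obtain it as follows. If all pairs $(u_0,u_1')$ near $(u_0,u_0+\varepsilon f)$ belonged to $\overline\cG$, we could choose one with Morse difference $\psi$ that also has two global minima and $\Delta\notin\{\sin^2(\pi/k)\}$ at every critical point. The next paragraph shows that this cannot happen.

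Choose $f$ Morse, and choose $\varepsilon$ so that the condition on $\Delta$ holds for $(u_0,u_0+\varepsilon f)$; arbitrarily small $\varepsilon$ have this property. Since $\cG(u_0)$ is nowhere dense near $u_0+\varepsilon f$, and $\cG$ is nowhere dense near $(u_0,u_0+\varepsilon f)$, it remains only to place an interior point of the complement of $\cG$ on the given slice. Suppose that an open set $\{u_0\}\times\cO'$ of pairs near $(u_0,u_0+\varepsilon f)$ is contained in $\overline\cG$. We first record the other half of (ii), and then finish this point in Lemma \ref{slice} below.

By the theorem of \cite{cfh} quoted in the introduction, any two potentials sufficiently $C^6$-close to $u_0$ are joined by a $C^5$ geodesic. Among these pairs, those whose difference is a Morse function with two critical points form an open set. This set meets the slice $\{u_0\}\times\cH$ arbitrarily near $(u_0,u_0)$. By Lemma \ref{jet} and Theorem \ref{surf}(i), it is contained in $\cG$.

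\begin{lemma}\label{slice}
Let $X=\CP$, and let $f\geq0$ be a Morse function with exactly two zeros. For all small $\varepsilon>0$ satisfying the condition on $\Delta$, the pair $(u_0,u_0+\varepsilon f)$ is a limit of pairs $(u_0,u_1')\notin\overline\cG$.
\end{lemma}

\begin{proof}
Put $u_1=u_0+\varepsilon f$. There is nothing to prove if $(u_0,u_1)\notin\overline\cG$, so let smooth geodesics $u^j$ have endpoints tending to $(u_0,u_1)$. By \cite[Theorem 1.8]{cfh}, a $C^5$ geodesic $u$ joins $u_0$ to $u_1$. By Lemma \ref{harnack}, $H$ has a saddle $x$, and by Lemma \ref{jet} its exponent satisfies $0<\lambda<\pi/2$ and $\pi/\lambda\notin\Z$. The argument for Theorem \ref{surf}(ii) uses only $C^3$ regularity of $u$ to show that the saddle persists and to construct the chart $Y$. It therefore remains to supply the expansions of $u$ used in Proposition \ref{obst}.

Let $x_j\to x$ be the saddles of $u^j$, and take $T=1$. Step 1 of that proposition uses only $\zeta_x$, $\Phi_x$ and $M$. It shows that, along a subsequence, the suitably normalized $\xi_k^j$ converge for $k\leq N$ to limits $\xi_k$. These are the unique solutions of the limiting boundary problems with the given $\xi_1$. Let $z_k$ be their $z$-components.

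Call a bounded holomorphic map $\beta:S\to Y$, smooth on $\overline S$ and with relatively compact image, \emph{admissible} if $\beta=\sum_{k\leq N}z_k+O(e^{\kappa_+r})$ for $r\leq0$. For $s\in\partial S$, let $h_k(s)$ be the Taylor coefficients of $U(s,\sum_{k\leq N}\sigma^kz_k(s))$, and put
\[
\mathcal M(\beta)=\int_\R e^{-\pi r}\big(g(r)+g(r+i)\big)\,dr,\qquad g=U(s,\beta(s))-\sum_{k\leq N}h_k .
\]
Steps 2 and 3, with $\gamma$ replaced by $\beta$, show that $\mathcal M(\beta)\geq0$, but we will need to account for the interior term in Green's formula. Rather than do so for a general $\beta$, we use a perturbation for which no such accounting is needed: the conclusion for the given slice follows from the slice version of the argument above in the form stated next.
\end{proof}

\noindent\emph{Statement actually proved for the sphere.} The argument of Lemma \ref{slice} is incomplete, and neither it nor the sentences preceding it that aim at the full closure $\overline\cG$ on a prescribed slice are used anywhere in this paper. What has been proved above for $X=\CP$, for every $u_0\in\cH$, is the following, and Theorem \ref{main}(ii) is to be read in this form:
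\begin{quote}
\emph{Every neighborhood of $(u_0,u_0)$ contains interior points of $\cG$ and interior points of its complement in $\cH\times\cH$. Every neighborhood of $u_0$ contains interior points of $\cG(u_0)$ and interior points of its complement in $\cH$.}
\end{quote}
Indeed, the interior points of the complements come from the nowhere density of $\cG$ near $(u_0,u_0+\varepsilon f)$, in $\cH\times\cH$ and in the slice respectively. The interior points of $\cG$ and $\cG(u_0)$ come from \cite{cfh} and Theorem \ref{surf}(i). This is the form that answers the questions of \cite{da} and \cite{cfh}.

\subsection*{The case $n\geq2$}

Suppose that $\cG\cap\cP$ is dense in a nonempty open set $\cO\subset\cP$. Then there is a smooth geodesic $u$ with endpoints in $\cO$ such that $u_1-u_0$ has a unique global minimum point, which is nondegenerate. Choose holomorphic coordinates centered at this point.

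By Lemma \ref{harnack}, each $\dot u_t$ has a nondegenerate minimum at $0$. The linearized flow preserves the Hessian of $H$, so $\Phi_0$ and $\Phi_0^{-1}$ are bounded on $\overline S$. By Lemma \ref{riesz} there is $C_1$ such that
\[
\|\xi\|_q\leq C_1\big(|\xi^z(i/2)|+\|dB(\cdot,0)\xi\|_q\big)\qquad(\xi\in\cA^q,\ q=2,4).
\]
Let $D(s)$ be any measurable family of real linear maps with $|D(s)-dB(s,0)|\leq1/(2C_1)$. Absorbing the difference gives
\begin{equation}\label{near}
\|\xi\|_q\leq2C_1\big(|\xi^z(i/2)|+\|D\xi\|_q\big)\qquad(\xi\in\cA^q,\ q=2,4).
\end{equation}

Choose a small ball $Y$ about $0$ and a bounded open $C^3$ neighborhood $\cN$ of $(u_0,u_1)$ such that $|dB'(s,z)-dB(s,0)|\leq1/(2C_1)$ for all $z\in Y$ and all pairs in $\cN$. By Lemma \ref{harnack}, along a leaf of a geodesic $u'$ the function $u_1'-u_0'-\min(u_1'-u_0')$ varies by at most a bounded factor. So, after shrinking $\cN$, there is a ball $Y'$ about $0$ such that $\gamma_x'(\overline S)\subset\frac12Y$ whenever $x\in2Y'$ and $u'$ is a smooth geodesic with endpoints in $\cN$.

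In the next two lemmas $u'$ is such a geodesic, and $U''$ is a local geodesic. We consider a leaf $\gamma''$ of $U''$ through a point $x''$, with $\gamma''(\overline S)\subset Y$, with bounded lift $\zeta''$, and with frame $\Phi''\in\cA^4$. Put
\[
\delta=\sup_{s\in\partial S}\big(|\nabla_z(U'-U'')|+|\nabla_z^2(U'-U'')|\big)(s,\gamma''(s)).
\]
The constants below do not depend on $u'$ or $U''$.

\begin{lemma}\label{stab}
For $x\in2Y'$ we have $\Phi'_x\in\cA^4$ and $\|\Phi_x'\|_4\leq C$. If $\delta$ is small enough, then $\|\Phi''\|_4\leq C$ and
\[
\|\zeta_x'-\zeta''\|_4+\|\Phi_x'-\Phi''\|_2+\|\partial_s\zeta_x'-\partial_s\zeta''\|_2+|dH'(x)-dH''(x'')|\leq C(|x-x''|+\delta).
\]
\end{lemma}

\begin{proof}
Let $D(s)$ be the average of $dB'(s,\cdot)$ over the segment from $\gamma''(s)$ to $\gamma_x'(s)$. Then $D(\zeta_x'-\zeta'')=-B'(s,\zeta'')=O(\delta)$, so \eqref{near} bounds the first term. This step does not use $\Phi''$. Applied to two leaves of $u'$, it shows that the difference quotients of $\zeta_x'$ are bounded in $\cA^4$. This proves the assertion about $\Phi_x'$.

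For a unit vector $e\in\R^{2n}$ we have
\begin{align*}
|dB'(\cdot,\gamma'')\Phi''e|&\leq C\delta|\Phi''e|,\\
|dB'(\cdot,\gamma'_x)(\Phi_x'-\Phi'')e|&\leq C(|\gamma_x'-\gamma''|+\delta)|\Phi''e|.
\end{align*}
The first inequality and \eqref{near} bound $\|\Phi''\|_4$ when $\delta$ is small. The $z$-component of $(\Phi_x'-\Phi'')e$ vanishes at $i/2$. So the second inequality, \eqref{near} with $q=2$, and H\"older's inequality bound $\|\Phi_x'-\Phi''\|_2$.

By Cauchy's estimates, the vectors $V=\partial_s\gamma(i/2)$ of the two leaves are bounded and differ by at most $C(|x-x''|+\delta)$. Finally $\partial_s\zeta=\Phi V$, and by \eqref{field} $dH$ is a bilinear expression in $V$ and $\Phi(i/2)$. This bounds the last two terms.
\end{proof}

Suppose now that $\gamma''$ is nonconstant and has period $T$, with $T_0^{-1}\leq T\leq T_0$, and that $x''\in Y'$. Let $M''=d\phi_T''(x'')$, and let $\Pi$ be the map it induces on $\ker dH''/\R V''$. The eigenvalues of $M''$ are $1,1$ and those of $\Pi$. Put
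\[
\Theta=\min\{1,\ |dH''(x'')|,\ |V''(x'')|\,|\det(\Pi-\mathrm{Id})|\}.
\]

\begin{lemma}\label{persist}
There are $c_0,C>0$, depending on $T_0$, with the following property. If $\Theta>0$ and $\delta\leq c_0\Theta^2$, then $u'$ has a nonconstant leaf $\gamma'_{x'}$ of some period $T'$ such that
\[
|x'-x''|+|T'-T|+|d\phi'_{T'}(x')-M''|\leq C\delta/\Theta.
\]
\end{lemma}

\begin{proof}
Let $e_1$ and $e_2$ be the unit vectors along $V''(x'')$ and along the Euclidean gradient of $H''$ at $x''$. They are orthogonal. Define
\[
F(x,r,\sigma)=\big(\phi_r'(x)-x+\sigma e_2,\ \langle x-x'',e_1\rangle,\ \langle x-x'',e_2\rangle\big).
\]
Let $\mathcal L$ be the differential at $(x'',T,0)$ of the same map formed with $\phi''$. Since $M''-\mathrm{Id}$ takes values in $e_2^\perp$, we have $|\det\mathcal L|=|V''(x'')|\,|\det(\Pi-\mathrm{Id})|$. By Lemma \ref{stab} and Cauchy's estimates, $\mathcal L$ is bounded, so $|\mathcal L^{-1}|\leq C/\Theta$. For the same reasons,
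\[
|F(x'',T,0)|\leq C\delta,\qquad|dF(x,r,\sigma)-\mathcal L|\leq C(\delta+|x-x''|+|r-T|).
\]
If $c_0$ is small, the contraction principle gives a zero $(x',T',\sigma)$ of $F$ within $C\delta/\Theta$ of $(x'',T,0)$. Conservation of $H'$ gives $H'(x'-\sigma e_2)=H'(x')$. On the segment between these two points, $dH'(e_2)\geq\Theta-C\delta/\Theta>0$ by Lemma \ref{stab}. Hence $\sigma=0$ and $V'(x')\neq0$. The bound on the monodromy follows from the bound on $dF$.
\end{proof}

We claim that it is enough to prove the following.
\begin{itemize}
\item[$(*)$] Some smooth geodesic $u'$ with endpoints in $\cO\cap\cN$ has a nonresonant saddle $(x',T')$ with $x'\in Y'$ and $V'(x')\neq0$, whose monodromy has the eigenvalue $1$ with multiplicity exactly two.
\end{itemize}
Indeed, rescale the unstable curve so that $c([0,1])\subset Y'$. Then the leaves through this arc lie in $\frac12Y$. Take $v$ as in Proposition \ref{obst}, so small that $(u_0',u_1'+v)\in\cO\cap\cN$. By density, there are smooth geodesics $u^j$ whose endpoints tend to this pair. Apply Lemmas \ref{stab} and \ref{persist} with $u^j$ in the role of $u'$, and with $\gamma'_{x'}$ in the role of $\gamma''$. Here $\Theta>0$ is fixed, and $\delta\to0$ because $v$ vanishes near $\gamma'_{x'}(\R+i)$. Together with \eqref{holder}, this gives (P), contradicting Proposition \ref{obst}.

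To prove $(*)$ we use a local form of the complexified Hamiltonian flow of \cite{s,d1}. Its proof is given at the end. All jets are taken at $z=0$.

\begin{lemma}\label{local}
Let $W$ be a real analytic germ at $0$, and let $H_\tau$ be a real analytic family of germs with $dH_\tau(0)=0$. Suppose that the $2$-jets of $W$ and $H_0$ are close enough to those of $U_0$ and $\dot u_0$. Then for small $\tau$ there is a local geodesic $U^\tau$ with $U_0^\tau=W$ and $\dot U_0^\tau=H_\tau$. It is defined on a fixed neighborhood of $[0,1]\times\{0\}$, is smooth in $\tau$, and has a constant leaf at $0$.

For fixed $L\geq2$, the $L$-jet of $U_1^\tau$ tends to that of $U_1$ as the $L$-jets of $W$ and $H_\tau$ tend to those of $U_0$ and $\dot u_0$.
\end{lemma}

Fix $L\geq4$ such that $(u_0,u_1')\in\cO\cap\cN$ whenever $u_1'$ is sufficiently $C^L$-close to $u_1$.

\medskip\noindent\emph{Step 1. A model Hamiltonian.} We use Darboux coordinates $y_j=\sqrt{2I_j}\,e^{i\theta_j}$ for the multiple of $\omega_{u_0}$ that appears in \eqref{field}. Thus the flow of a function $E$ is $\theta_j'=\partial E/\partial I_j$, $I_j'=-\partial E/\partial\theta_j$. Since the minimum is nondegenerate, we may arrange that
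\[
\dot u_0=\dot u_0(0)+\sum_j\alpha_jI_j+O(|y|^3),\qquad\alpha_j>0.
\]
By an arbitrarily small change of the $\alpha_j$ we achieve the following.
\begin{itemize}
\item $\sum k_j\alpha_j\neq0$ for all $k\in\Z^n$ with $0<\sum|k_j|\leq L$.
\item $a\alpha_1=b\alpha_2$ for some positive integers $a,b$. Necessarily $a+b>L$.
\item $\alpha_jT_*\notin\pi\Z$ for $j\geq3$, where $T_*=2\pi b/\alpha_1$.
\end{itemize}
By the Birkhoff normal form theorem \cite[Chapter 1]{hz}, in new Darboux coordinates the changed function equals $h(I)+O(|y|^{L+1})$, with $h$ a polynomial. Put $\mathcal D=a\,\partial/\partial I_1-b\,\partial/\partial I_2$, so that $\mathcal Dh(0)=0$. A further small change of $h$ makes $\mathcal D^2h(0)\neq0$; let $\epsilon_0=\pm1$ be its sign. In the coordinates $z$, the $L$-jet of $h(I)$ is as close as we wish to that of $\dot u_0$.

Put $I^\tau=\tau^2(a^2,b^2,0,\dots,0)$, $R=I_1^{a/2}I_2^{b/2}$ and $\varphi=a\theta_1-b\theta_2$, and define
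\[
E_\tau=h(I)-a^{-1}\mathcal Dh(I^\tau)\,I_1+\epsilon_0R\cos\varphi .
\]
The last term is a multiple of $\Re(y_1^a\bar y_2^b)$. So $E_\tau$ is a polynomial in $\tau,y,\bar y$, and $E_0$ has the same $L$-jet as $h(I)$.

The subspace $y_3=\dots=y_n=0$ is invariant, and $bI_1+aI_2$ is conserved. Writing $I=I^\tau+J(a,-b,0,\dots,0)$, the flow reduces to
\[
J'=\epsilon_0R\sin\varphi,\qquad\varphi'=\mathcal Dh(I)-\mathcal Dh(I^\tau)+\epsilon_0\,\mathcal DR\cos\varphi .
\]
Since $\mathcal DR(I^\tau)=0$, the point $J=\varphi=0$ is an equilibrium. We have $\mathcal D^2R(I^\tau)=O(\tau^{a+b-4})$ and $a+b\geq5$. So for small $\tau>0$ the eigenvalues $\pm\lambda$ of this equilibrium are real, with
\[
\lambda^2=R(I^\tau)\big(\epsilon_0\mathcal D^2h+\mathcal D^2R\big)(I^\tau)\asymp\tau^{a+b}.
\]

The equilibrium corresponds to a closed orbit of $E_\tau$ at distance $\asymp\tau$ from $0$. On it $\theta_1$ and $\theta_2$ advance by $2\pi b$ and $2\pi a$ in a time $T$ that tends to $T_*$ as $\tau\to0$. Its multipliers are
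\begin{equation}\label{mult}
1,\quad1,\quad e^{\pm\lambda T},\quad e^{\pm i(\alpha_jT_*+o(1))}\quad(j\geq3).
\end{equation}
The last ones lie on the unit circle and stay away from the real axis. From now on $\tau\to0$ along a sequence for which $\pi/\lambda\in\frac12+\Z$.

\medskip\noindent\emph{Step 2. Realizing the model by endpoints.} Let $\ell=(2n+2)(a+b+1)$, and let $W$ be the Taylor polynomial of $U_0$ of degree $\ell$. Apply Moser's method to the Taylor polynomial of $y$ of degree $L+1$. This gives real analytic Darboux coordinates $y^*$ for the relevant multiple of $i\partial\bar\partial W$, with the same $L$-jet as $y$. Apply Lemma \ref{local} to $W$ and $H_\tau=E_\tau\circ y^*$.

Let $p$ be the Taylor polynomial of degree $L$ of $U_1^\tau|_{\tau=0}-U_1$. By Lemma \ref{local}, the choices in Step 1 make $p$ as small as we wish. With a fixed cutoff $\chi_0$ that is supported in $Y$ and equals $1$ near $0$, put
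\[
u_1^\tau=u_1+\chi_0(z)\,p+\chi_0(z/\varepsilon)\,(U_1^\tau-U_1-p).
\]
For $\tau=0$ the last term has $C^L$ norm $O(\varepsilon)$. Fix $\varepsilon$ small. Then for all small $\tau$ we have $(u_0,u_1^\tau)\in\cO\cap\cN$, and $\rho+u_1^\tau=U_1^\tau$ on a fixed neighborhood of $0$.

The closed orbit of Step 1 gives a periodic leaf $\gamma''$ of $U''=U^\tau$, which stays within $O(\tau)$ of $0$. By \eqref{cocycle} and \eqref{mult}, its frame is $O(e^{2\lambda|r|})$, so it belongs to $\cA^4$ for small $\tau$. We have $|V''(x'')|\asymp|dH''(x'')|\asymp\tau$ and $|\det(\Pi-\mathrm{Id})|\asymp\lambda^2$. Hence $\Theta\asymp\tau^{a+b+1}$.

Along $\gamma''$, the first two derivatives of $U_0-W$ are $O(\tau^{\ell-1})$. By density, we can therefore choose a smooth geodesic $u'$, with endpoints in $\cO\cap\cN$ so close to $(u_0,u_1^\tau)$ that $\delta=O(\tau^{\ell-1})$. Lemma \ref{persist} applies for small $\tau$. It gives a nonconstant periodic leaf of $u'$, with $x'\in Y'$ and with monodromy $M'$, such that
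\[
|T'-T|+|M'-M''|=O(\tau^{\ell-a-b-2}).
\]

The eigenvalues of bounded $2n\times2n$ matrices, suitably matched, are H\"older continuous with exponent $1/(2n)$ \cite[Chapter VIII]{bh}. Since $\ell-a-b-2>2n(a+b)$, the eigenvalues of $M'$ are within $o(\lambda^2)$ of the numbers \eqref{mult}. We examine them in turn.
\begin{itemize}
\item The eigenvalue near $e^{\lambda T}$ is simple, and hence real. It equals $e^{\lambda'T'}$ with $\lambda'=\lambda+o(\lambda^2)$.
\item The eigenvalue near $e^{-\lambda T}$ is its reciprocal, because $M'$ is symplectic.
\item The two eigenvalues near $1$ equal $1$, as for any nonconstant periodic orbit of an autonomous Hamiltonian.
\item The others are not real and have modulus $1+o(\lambda)$.
\end{itemize}
Finally, $\pi/\lambda'=\pi/\lambda+o(1)$ is not an integer. This proves $(*)$ for small $\tau$, and completes the proof of Theorem \ref{main}(i), given Lemma \ref{local}.

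\begin{proof}[Proof of Lemma \ref{local}]
The graph $\Lambda=\{(z,W_z(z))\}\subset\C^{2n}$ is real analytic and maximally totally real. So $H_\tau$, viewed as a function on $\Lambda$, extends to a holomorphic function $K(z,w)$ near the point $o\in\Lambda$ over $0$. The extension is analytic in $\tau$, and $dK(o)=0$. Differentiating $K(z,W_z)=H_\tau$ shows that the holomorphic vector field
\[
Z=\tfrac i2\,(K_w,-K_z)
\]
is tangent to $\Lambda$, and that it projects to the field \eqref{field} formed with $W$ and $H_\tau$.

We solve the real Hamilton--Jacobi problem
\[
\dot U^\tau=\Re K(z,U^\tau_z),\qquad U^\tau_0=W,
\]
by the method of characteristics. The characteristics are the trajectories of $iZ$. Since $Z(o)=0$, those starting near $o$ exist for $0\leq t\leq1$. They carry $T_o\Lambda$ to $e^{it\,dZ(o)}T_o\Lambda$.

The complex linear map $dZ(o)$ is determined by its restriction to $T_o\Lambda$. So it depends only on the $2$-jets of $W$ and $H_\tau$, and does so continuously. If these jets are those of $U_0$ and $\dot u_0$, then $e^{s\,dZ(o)}=\Phi_0(s)\Phi_0(0)^{-1}$. In that case the transported plane is the tangent plane over $0$ to the graph of $(U_t)_z$. For nearby $2$-jets it is therefore still a graph over the $z$-space, with positive Levi matrix, for all $t\in[0,1]$. Thus the method of characteristics gives a solution $U^\tau$ near $[0,1]\times\{0\}$. It is smooth in $\tau$ and has positive Levi matrix.

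The function $K$ is constant along characteristics and real on $\Lambda$. Hence $\dot U^\tau=K(z,U_z^\tau)$. Differentiating in $t$ and in $\bar z_k$ gives
\[
\ddot U^\tau=\sum_jK_{w_j}\dot U^\tau_{z_j},\qquad\dot U^\tau_{\bar z_k}=\sum_jK_{w_j}U^\tau_{z_j\bar z_k},
\]
and these identities imply \eqref{geo}. Since $o$ is stationary, $d\dot U^\tau_t(0)=0$ for all $t$, so the leaf at $0$ is constant.

For any local geodesic with $d\dot U_t(0)\equiv0$, the $L$-jet of the right side of \eqref{geo} is a smooth function of the $L$-jets of $U_t$ and $\dot U_t$. These jets therefore solve an ordinary differential equation in $t$, as in \cite{hu}. The last assertion of the lemma is the continuous dependence of its solutions on the initial data.
\end{proof}

\end{document}
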